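\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Done}{\mathrm{Diff}(\C,0)}
\newcommand{\Dp}{\mathrm{Diff}_{p}(\C^{2},0)}
\newcommand{\Dpo}{\mathrm{Diff}_{p1}(\C^{2},0)}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re}

\newtheorem*{main}{Main Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[Analytic conjugacy of unfoldings]{Analytic conjugacy of unfoldings without Fatou coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class. Primary: 37F45; Secondary: 37G10, 37F75}
\maketitle

\section*{Abstract}
We give a short proof of a theorem of Rib\'on: two unfoldings of tangent to
the identity diffeomorphisms with the same fixed points are analytically
conjugate as soon as their restrictions to the fibers are conjugate on a disc
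of fixed radius. A sequence of fibers is enough. We use no Fatou coordinates,
normal forms or analytic invariants. Instead, the implicit function theorem
places the fiberwise conjugations in an analytic subset of $\C^{2}$, from which
we extract a conjugation holomorphic in the parameter.

\section{Introduction}
The purpose of this paper is to prove by elementary means that analytic
conjugacy of unfoldings can be tested one fiber at a time. Let $\Dp$ be the
group of germs of biholomorphism of the form
$\varphi(x,y)=(x,\varphi_{x}(y))$, and let
\[ \Dpo=\{\varphi\in\Dp \ :\ \varphi_{0}'(0)=1,\ \varphi_{0}\neq\Id\}. \]
A conjugation between maps with the same fixed points is called
{\it normalized} if it is the identity on those points. We write
$\varphi\sim\eta$ if $\varphi$ and $\eta$ are conjugated by a normalized
element of $\Dp$.

\begin{main}[Rib\'on \cite{Ri1,Ri2}]
Let $\varphi,\eta\in\Dpo$ have the same set of fixed points. The following
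conditions are equivalent.
\begin{enumerate}
\item $\varphi\sim\eta$.
\item There is $r>0$ such that, for every small $x\neq0$, some normalized
injective holomorphic map on $B(0,r)$ conjugates $\varphi_{x}$ and $\eta_{x}$.
\item There are $r>0$ and a sequence $x_{n}\to0$, $x_{n}\neq0$, such that such
a map exists for each $x=x_{n}$.
\end{enumerate}
They remain equivalent if the normalization is dropped from all three.
\end{main}

Nothing is assumed about how the maps in (2) and (3) vary with the parameter.
The equivalence of (1) and (2) is the main theorem of \cite{Ri1}. The
normalization in (2) is a standing convention of that paper, and it is spelled
out in \cite[Theorem 1.1]{Ri2}, where condition (3) is added. We return to its
role in section \ref{sec:opt}.

To our knowledge, the earlier proofs all pass through an extension of the
Ecalle-Voronin invariants to the perturbed maps. Fatou coordinates for such
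maps go back to Lavaurs \cite{La}, Shishikura \cite{Sh} and Oudkerk \cite{Ou}.
They were used to classify generic unfoldings by Marde\v{s}i\'c, Roussarie and
Rousseau \cite{MRR} in codimension $1$ and by Rousseau \cite{Ro} in higher
codimension. For arbitrary one-parameter unfoldings, Rib\'on \cite{Ri1} splits
the dynamics by blow-ups, analyzes the resulting polynomial vector fields, and
constructs Fatou coordinates by quasiconformal methods over sectors in the
parameter. He then shows that the invariants so obtained are complete.
Condition (3) requires in addition their multisummability \cite{Ri2}.

We work directly with the equation $h\circ\varphi_{x}=\eta_{x}\circ h$ on a
small disc $D$. The apparent obstacle is that $\varphi_{0}$ does not preserve
$D$. However, every point of $\overline{D}$ is sent into $D$ by $\varphi_{0}$
or by $\varphi_{0}^{-1}$. Hence the equation expresses $h$ on $D$ in terms of
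$h$ on a smaller disc, and its linearization is a compact perturbation of an
operator that is bounded below. The proof then has three steps.
\begin{itemize}
\item A conjugation close to the identity is a holomorphic function of $x$ and
of one of its own Taylor coefficients $c$.
\item The admissible pairs $(x,c)$ form an analytic set. Condition (3) forces
it to contain a curve other than $x=0$, which gives a conjugation holomorphic
in a root of $x$.
\item If this conjugation is multivalued, the iterates of its monodromy give
infinitely many curves. Then every $(x,c)$ is admissible and we take $c=0$.
\end{itemize}
The dynamics of $\varphi_{x}$ for $x\neq0$ is never analyzed. Accordingly, we
do not recover the description of the invariants in \cite{Ri1}, nor the
refinement in \cite{Ri2} where the radius may shrink with $n$.

Several of the ingredients are borrowed. The first step is a Lyapunov-Schmidt
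reduction, as in Kuranishi's work on deformations \cite{Ku}, and compactness
obtained by shrinking domains is the device of Cartan and Serre \cite{CS}.
Lemma \ref{lem:disc} is a discrete counterpart of the convexity of tangencies
in \cite{Ri1}. The use of Koebe's theorem, and the idea of treating a
ramification through its monodromy in the centralizer, also come from
\cite{Ri1}. Lemma \ref{lem:field} is classical, and lemma \ref{lem:per} is a
form of an observation of Shub and Sullivan \cite{SS}.

Section \ref{sec:not} fixes the notation and lists the textbook facts that we
use. Section \ref{sec:one} contains two computations in one variable. The
first step is carried out in section \ref{sec:par} and the other two in
section \ref{sec:dep}. The Main Theorem is deduced in section \ref{sec:app},
and its hypotheses are discussed in section \ref{sec:opt}.

\section{Notations and definitions}
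\label{sec:not}
Exponents on maps denote iterates. We write $\Done$ for the group of germs of
biholomorphism of $\C$ fixing $0$.

Let $\varphi\in\Dpo$. We have $\varphi_{0}(y)=y+ay^{\nu+1}+\cdots$ with
$a\neq0$ and $\nu=\nu(\varphi)\geq1$. Fix a small disc in which $0$ is the only
fixed point of $\varphi_{0}$, and let $S_{x}$ be the set of fixed points of
$\varphi_{x}$ in it. By the Weierstrass preparation theorem, $S_{x}$ has
$\nu+1$ points counted with multiplicity when $x$ is small, and they tend to
$0$ with $x$. The number $N$ of distinct points of $S_{x}$ is the same for all
small $x\neq0$.

Suppose that $\Fix\varphi=\Fix\eta$; equality as germs of sets is all we need.
An {\it $r$-conjugation at $x$} is an injective holomorphic map
$\kappa:B(0,r)\to\C$ such that $\kappa(S_{x})=S_{x}$ and
$\kappa\circ\varphi_{x}=\eta_{x}\circ\kappa$ near $S_{x}$. It is normalized if
it fixes each point of $S_{x}$. These are the maps meant in (2) and (3).

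For a bounded domain $U\subset\C$, let $A(U)$ be the Hilbert space of square
integrable holomorphic functions on $U$. Its norm controls the supremum on each
compact subset of $U$. We use Montel's theorem and the following standard facts.
\begin{itemize}
\item[(K)] The injective holomorphic functions $f$ on a disc centered at $0$
with $f(0)=0$ and $f'(0)=1$ form a compact set for locally uniform convergence
(Koebe, see \cite[Chapter 14]{Co}).
\item[(P)] The ring $\C\{x,c\}$ is factorial. The zero set of a nonzero element
has finitely many branches, and each branch other than $x=0$ is the image of a
germ $t\mapsto(t^{k},c(t))$ with $k\geq1$ and $c\in t\,\C\{t\}$ (Puiseux, see
\cite[Chapter 2]{Wa}).
\item[(H)] A locally bounded, weakly holomorphic map between open subsets of
complex Banach spaces is holomorphic, and the implicit function theorem holds
for holomorphic maps \cite[Appendices A and B]{PT}.
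\end{itemize}
For a locally bounded map into $A(U)$ it suffices to test weak holomorphy on
the point evaluations, since they span a dense subspace of the dual.

\section{One variable theory}
\label{sec:one}
In this section $\phi(y)=y+ay^{\nu+1}+\cdots$ with $a\neq0$ and $\nu\geq1$. We
denote by $\ell(h)$ the Taylor coefficient of $y^{\nu+1}$ in a germ $h$ at $0$.
Note that $\ell(\Id)=0$.

\begin{lem}
\label{lem:disc}
We have $\min(|\phi(y)|,|\phi^{-1}(y)|)<|y|$ for every small $y\neq0$.
\end{lem}
\begin{proof}
Let $u(y)=\log(\phi(y)/y)=ay^{\nu}+\cdots$ and $v(y)=\log(\phi^{-1}(y)/y)$.
Then $v=-u\circ\phi^{-1}$. Since $y-\phi^{-1}(y)=ay^{\nu+1}+\cdots$, we get
\[ u+v=u-u\circ\phi^{-1}=\nu a^{2}y^{2\nu}+\cdots=\nu u^{2}(1+O(y)). \]
Suppose that $\re u\geq0$ and $\re v\geq0$ at a small $y\neq0$. Then
$0\leq\re u\leq\re(u+v)=O(|u|^{2})$, and so
\[ \re(u+v)=\nu\left(2(\re u)^{2}-|u|^{2}\right)+o(|u|^{2})
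=-\nu|u|^{2}+o(|u|^{2})<0. \]
This is a contradiction.
\end{proof}

\begin{lem}
\label{lem:field}
Let $\xi\in\C\{y\}$ satisfy $\xi\circ\phi=\phi'\xi$ and $\ell(\xi)=0$. Then
$\xi=0$.
\end{lem}
\begin{proof}
Otherwise $\xi=by^{m}+\cdots$ with $b\neq0$. The coefficient of $y^{m+\nu}$ in
$\xi\circ\phi-\phi'\xi$ is $ab(m-\nu-1)$. Thus $m=\nu+1$ and
$\ell(\xi)=b\neq0$.
\end{proof}

\section{Parameterizing the conjugations}
\label{sec:par}
Let $\varphi,\eta\in\Dpo$ with $\varphi_{0}=\eta_{0}=\phi$. Given a small disc
$D=B(0,\rho)$, we denote by $\mathcal{C}(D)$ the germ at $(0,\Id)$ of the set
\[ \{(x,h)\in\C\times A(D)\ :\ h\circ\varphi_{x}=\eta_{x}\circ h
\ \text{ near } y=0\}. \]

\begin{pro}
\label{pro:par}
Let $\rho>0$ be small enough. Then $\mathcal{C}(D)$ is the zero set of a
holomorphic germ $F$ with values in a Hilbert space. Moreover, there is a
holomorphic germ $H:(\C^{2},0)\to(A(D),\Id)$ such that
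\[ h=H(x,\ell(h))\quad\text{for all }(x,h)\in\mathcal{C}(D). \]
\end{pro}
\begin{proof}
Take $\rho$ so small that $\varphi_{x}^{\pm1}$ and $\eta_{x}^{\pm1}$ are defined
and injective on $B(0,2\rho)$ for small $x$, and that lemma \ref{lem:disc}
holds on $\overline{D}\setminus\{0\}$. We also ask that $|\phi|$ and
$|\phi^{-1}|$ increase along the radii of $D$. This is possible because
$y(\phi^{\pm1})'(y)/\phi^{\pm1}(y)$ tends to $1$ as $y\to0$.

By lemma \ref{lem:disc} and the compactness of $\overline{D}$, there is
$\rho_{1}\in(0,\rho)$ such that the sets
\[ U_{+}=\{y\in D:|\phi(y)|<\rho_{1}\},\qquad
U_{-}=\{y\in D:|\phi^{-1}(y)|<\rho_{1}\} \]
cover $D$. They are star-shaped neighborhoods of $0$, hence connected. Fix
$\rho_{2}\in(\rho_{1},\rho)$. For $(x,h)$ close to $(0,\Id)$ we have
$\varphi_{x}^{\pm1}(U_{\pm})\subset B(0,\rho_{2})$ and
$h(B(0,\rho_{2}))\subset D$. We can therefore define
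\[ F(x,h)=\left(h-\eta_{x}^{-1}\circ h\circ\varphi_{x},\ \
h-\eta_{x}\circ h\circ\varphi_{x}^{-1}\right)\ \in\
E:=A(U_{+})\oplus A(U_{-}). \]
The map $F$ is bounded near $(0,\Id)$, and the value of either component at a
given point $y$ is holomorphic in $(x,h)$. So $F$ is holomorphic by (H).

The first component vanishes if and only if $(x,h)\in\mathcal{C}(D)$, since
$U_{+}$ is connected. In that case, evaluating it at $\varphi_{x}^{-1}(y)$ shows
that the second component vanishes near $0$, hence on $U_{-}$. Thus
$\mathcal{C}(D)=F^{-1}(0)$.

The partial derivative of $F$ with respect to $h$ at $(0,\Id)$ is $T=R-K$, where
\[ R\xi=(\xi|_{U_{+}},\,\xi|_{U_{-}}),\qquad
K\xi=\left(\frac{\xi\circ\phi}{\phi'},\
\frac{\xi\circ\phi^{-1}}{(\phi^{-1})'}\right). \]
We have $\|R\xi\|\geq\|\xi\|$ because $U_{+}\cup U_{-}=D$. The operator $K$ is
compact by Montel's theorem, because $\|K\xi\|$ is at most a constant times
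$\sup_{B(0,\rho_{1})}|\xi|$.

We claim that $(T,\ell):A(D)\to E\oplus\C$ is bounded below. Otherwise there
are unit vectors $\xi_{n}$ with $T\xi_{n}\to0$ and $\ell(\xi_{n})\to0$. Along a
subsequence $K\xi_{n}$ converges, hence so does $R\xi_{n}$, and hence so does
$\xi_{n}$. The limit is a unit vector $\xi$ with $\xi\circ\phi=\phi'\xi$ and
$\ell(\xi)=0$, which contradicts lemma \ref{lem:field}.

Since the spaces are Hilbert spaces, $(T,\ell)$ has a bounded left inverse $L$.
Consider the equation
\begin{equation}
\label{equ:ift}
L\bigl(F(x,h),\,\ell(h)-c\bigr)=0 .
\end{equation}
Its left hand side vanishes at $(x,c,h)=(0,0,\Id)$, and its derivative in $h$
at that point is the identity of $A(D)$. By the implicit function theorem, the
nearby solutions form the graph $h=H(x,c)$ of a holomorphic germ. Every
$(x,h)\in\mathcal{C}(D)$ satisfies (\ref{equ:ift}) with $c=\ell(h)$, so
$h=H(x,\ell(h))$.
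\end{proof}

\section{Analytic dependence on the parameter}
\label{sec:dep}
The next lemma will be used twice: to remove a ramification, and later to
obtain the normalization.

\begin{lem}
\label{lem:per}
Let $\theta\in\Dp$ with $\theta_{0}'(0)=1$, and let $p\geq1$. Then
$\Fix\theta^{p}=\Fix\theta$ as germs at the origin. In particular
$\theta^{p}=\Id$ implies $\theta=\Id$.
\end{lem}
\begin{proof}
Summing the differences $\theta_{x}^{j}(\theta_{x}(y))-\theta_{x}^{j}(y)$ gives
\[ \theta_{x}^{p}(y)-y=(\theta_{x}(y)-y)\sum_{j=0}^{p-1}\int_{0}^{1}
(\theta_{x}^{j})'\bigl(y+s(\theta_{x}(y)-y)\bigr)\,ds . \]
The last factor equals $p$ at the origin, so it is a unit.
\end{proof}

\begin{pro}
\label{pro:dep}
Let $\varphi,\eta\in\Dpo$ with $\varphi_{0}=\eta_{0}$, and let $x_{n}\to0$ with
$x_{n}\neq0$. Suppose that, on a fixed disc centered at $0$, there are
holomorphic maps $h_{n}$ converging uniformly to $\Id$ and satisfying
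$h_{n}\circ\varphi_{x_{n}}=\eta_{x_{n}}\circ h_{n}$. Then there is
$\sigma\in\Dp$ with $\sigma_{0}=\Id$ and $\sigma\circ\varphi=\eta\circ\sigma$.
\end{pro}
\begin{proof}
Apply proposition \ref{pro:par} to two small discs $D_{1}$, $D_{2}$ contained in
the given one, with $\overline{D_{2}}\subset D_{1}$. Denote the resulting germs
by $F_{i}$ and $H_{i}$.

If $F_{i}(x,H_{i}(x,c))\equiv0$ for some $i$, then $\sigma_{x}=H_{i}(x,0)$ is
the required conjugation. Otherwise we compose $F_{i}(x,H_{i}(x,c))$ with a
suitable continuous linear form. This gives nonzero
$g_{1},g_{2}\in\C\{x,c\}$ such that
\begin{equation}
\label{equ:curve}
h=H_{i}(x,\ell(h))\quad\text{and}\quad g_{i}(x,\ell(h))=0
\qquad\text{for all }(x,h)\in\mathcal{C}(D_{i}).
\end{equation}

We first construct a ramified conjugation. By (\ref{equ:curve}), the points
$(x_{n},\ell(h_{n}))$, which tend to the origin, lie on the curve $g_{1}=0$ for
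large $n$. One branch contains infinitely many of them, and it is not $x=0$.
Parameterize it by $t\mapsto(t^{k},c(t))$ as in (P). Along a subsequence we have
$(x_{n},\ell(h_{n}))=(t_{n}^{k},c(t_{n}))$ with $t_{n}\to0$, $t_{n}\neq0$. Put
\[ \chi_{t}=H_{1}(t^{k},c(t)). \]
Then $\chi_{0}=\Id$ and $\chi_{t_{n}}=h_{n}$. The holomorphic map
$t\mapsto F_{1}(t^{k},\chi_{t})$ vanishes at each $t_{n}$, hence identically.
So $\chi_{t}$ conjugates $\varphi_{t^{k}}$ and $\eta_{t^{k}}$ for all small $t$.

We now show that $\chi_{t}$ depends only on $t^{k}$. Let $\omega=e^{2\pi i/k}$
and $\tau_{t}=\chi_{t}^{-1}\circ\chi_{\omega t}$. Since $\tau_{t}$ commutes with
$\varphi_{t^{k}}$, each map $\chi_{t}\circ\tau_{t}^{j}$ with $j\geq0$
conjugates $\varphi_{t^{k}}$ and $\eta_{t^{k}}$. The map
$(t,y)\mapsto(t,\chi_{t}(y))$ is the identity on $\{0\}\times D_{1}$, and so it
is a biholomorphism near $\{0\}\times\overline{D_{2}}$. Hence, for each fixed
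$j$, the function $\chi_{t}\circ\tau_{t}^{j}(y)$ is holomorphic in $(t,y)$ near
$\{0\}\times\overline{D_{2}}$ and equals $y$ when $t=0$. Thus
$(t^{k},\chi_{t}\circ\tau_{t}^{j})\in\mathcal{C}(D_{2})$ for small $t$.

Put $c_{j}(t)=\ell(\chi_{t}\circ\tau_{t}^{j})\in t\,\C\{t\}$. By
(\ref{equ:curve}) we have
\[ \chi_{t}\circ\tau_{t}^{j}=H_{2}(t^{k},c_{j}(t))\quad\text{and}\quad
g_{2}(t^{k},c_{j}(t))\equiv0 . \]
The second identity says that $c-c_{j}(t)$ divides $g_{2}(t^{k},c)$ in
$\C\{t,c\}$. This nonzero germ has only finitely many irreducible factors, so
$c_{j}=c_{j+p}$ for some $j\geq0$ and $p\geq1$. The first identity then gives
$\tau_{t}^{p}=\Id$ for small $t$. Lemma \ref{lem:per}, applied to
$(t,y)\mapsto(t,\tau_{t}(y))$, yields $\tau_{t}=\Id$. Therefore
$\chi_{\omega t}=\chi_{t}$, and $\sigma_{t^{k}}=\chi_{t}$ defines the required
element of $\Dp$.
\end{proof}

\section{Applications}
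\label{sec:app}
Throughout this section $\varphi,\eta\in\Dpo$ satisfy $\Fix\varphi=\Fix\eta$.

\subsection{Uniform conjugations}
The uniform radius provides the convergence required in proposition
\ref{pro:dep}.

\begin{lem}
\label{lem:koebe}
Let $\kappa_{n}$ be an $r$-conjugation at $x_{n}$, where $x_{n}\to0$ and
$x_{n}\neq0$. Then a subsequence converges uniformly near $0$ to some
$\kappa\in\Done$. If $N\geq2$ and the $\kappa_{n}$ are normalized, then
$\kappa'(0)=1$.
\end{lem}
\begin{proof}
Choose $y_{n}\in S_{x_{n}}$, put $\lambda_{n}=\kappa_{n}'(y_{n})$ and write
\[ \kappa_{n}(y)=\kappa_{n}(y_{n})+\lambda_{n}f_{n}(y-y_{n}). \]
For large $n$, the function $f_{n}$ is injective on $B(0,r/2)$, with
$f_{n}(0)=0$ and $f_{n}'(0)=1$. By (K) we may assume that $f_{n}\to f$ locally
uniformly, where $f(0)=0$ and $f'(0)=1$. Both $y_{n}$ and $\kappa_{n}(y_{n})$
tend to $0$. So it suffices to find a subsequence along which $\lambda_{n}$ has
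a limit $\lambda\in\C^{*}$; then $\kappa=\lambda f$.

Suppose $N\geq2$. Since $f_{n}'\to f'$ uniformly near $0$, we have
\[ \frac{\kappa_{n}(z)-\kappa_{n}(w)}{z-w}=\lambda_{n}(1+o(1))
\qquad\text{for all distinct } z,w\in S_{x_{n}} . \]
The product of the left hand sides over all ordered pairs is $1$, because
$\kappa_{n}$ permutes $S_{x_{n}}$. Hence $\lambda_{n}^{N(N-1)}\to1$. In the
normalized case each left hand side is $1$, and $\lambda_{n}\to1$.

Suppose $N=1$. Then $y_{n}$ has multiplicity $\nu(\varphi)+1$ as a fixed point
of $\varphi_{x_{n}}$, and $\nu(\eta)+1$ as a fixed point of $\eta_{x_{n}}$.
Conjugation preserves multiplicity, so $\nu(\varphi)=\nu(\eta)=\nu$ and
\[ \varphi_{x_{n}}(y)=y+\alpha_{n}(y-y_{n})^{\nu+1}+\cdots,\qquad
\eta_{x_{n}}(y)=y+\beta_{n}(y-y_{n})^{\nu+1}+\cdots . \]
The coefficients $\alpha_{n}$ and $\beta_{n}$ tend to those of $y^{\nu+1}$ in
$\varphi_{0}$ and $\eta_{0}$, which are nonzero. Comparing the terms of order
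$\nu+1$ in $\kappa_{n}\circ\varphi_{x_{n}}=\eta_{x_{n}}\circ\kappa_{n}$ gives
$\lambda_{n}^{\nu}=\alpha_{n}/\beta_{n}$. So $\lambda_{n}^{\nu}$ has a limit in
$\C^{*}$.
\end{proof}

\subsection{Proof of the Main Theorem}
If $\sigma\in\Dp$ conjugates $\varphi$ and $\eta$, the maps $\sigma_{x}$ are
injective on a common disc for small $x$. Thus (1) implies (2), and clearly (2)
implies (3), with or without the normalization.

Assume (3), and let $\kappa_{n}$ be $r$-conjugations at $x_{n}$. By lemma
\ref{lem:koebe} we may suppose that $\kappa_{n}\to\kappa\in\Done$ uniformly near
$0$. Put
\[ \tilde{\eta}_{x}=\kappa^{-1}\circ\eta_{x}\circ\kappa
\qquad\text{and}\qquad h_{n}=\kappa^{-1}\circ\kappa_{n}. \]
There is a fixed disc centered at $0$ on which $h_{n}\to\Id$ uniformly and on
which both sides of
$h_{n}\circ\varphi_{x_{n}}=\tilde{\eta}_{x_{n}}\circ h_{n}$ are defined for
large $n$. The two sides agree near $S_{x_{n}}$, hence on the whole disc.
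Letting $n\to\infty$ gives $\tilde{\eta}_{0}=\varphi_{0}$. So proposition
\ref{pro:dep} applies to $\varphi$ and $\tilde{\eta}$. Composing the resulting
conjugation with $\kappa$, we obtain $\sigma\in\Dp$ with
\[ \sigma\circ\varphi=\eta\circ\sigma\qquad\text{and}\qquad\sigma_{0}=\kappa. \]
This proves the version without normalization.

Suppose finally that the $\kappa_{n}$ are normalized. We show that $\sigma$ is
normalized too. For small $x$ the map $\sigma_{x}$ permutes $S_{x}$, so there is
nothing to prove if $N=1$. If $N\geq2$, then $\sigma^{N!}$ is the identity on
$\Fix\varphi$, and $\sigma_{0}'(0)=\kappa'(0)=1$ by lemma \ref{lem:koebe}. By
lemma \ref{lem:per}, $\sigma$ is the identity on $\Fix\varphi$. Hence
$\varphi\sim\eta$. \qed

\section{Optimality of the results}
\label{sec:opt}
A normalized conjugation in (1) cannot be obtained from unnormalized maps in
(2). Indeed, consider
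\[ \varphi_{x}(y)=y+y(y-x),\qquad \eta_{x}(y)=y-y(y-x). \]
Both maps have the fixed points $0$ and $x$. They are conjugated on all of $\C$
by $y\mapsto x-y$, which exchanges these points. Their multipliers at $y=0$ are
$1-x$ and $1+x$, so $\varphi\not\sim\eta$.

The uniform radius is also necessary. The last section of \cite{Ri1} constructs
unfoldings with $\varphi\not\sim\eta$ whose fibers are conjugated on discs of
radius comparable to $|\log x|^{-1/\nu}$.

\end{document}
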